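\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\q}{\mathfrak q}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the number of Frobenius seaweeds and the distribution of the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev and Yakimova pointed out that the asymptotic behaviour of Frobenius seaweed subalgebras is unknown, even in type $\sA$. We prove that their number in rank $n$ is asymptotic to $c\lambda^n$, with one constant $\lambda$ for all four classical series. More generally, we obtain an asymptotic formula for the number of seaweeds of index $k$, uniform in the whole range $0\le k\le n$. The same constant governs the Frobenius parabolics in $\mathfrak{sl}_n$. This gives the asymptotic number of cyclic permutations avoiding $132$ and $213$ and proves a conjecture of Huang.
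\end{abstract}
\maketitle

\section{Introduction}

The {\it index\/} of a Lie algebra is the smallest dimension of a stabiliser in its coadjoint representation. The algebras of index zero are called {\it Frobenius}. They give solutions of the classical Yang--Baxter equation, and a rich supply of them is found among the {\it seaweed subalgebras}, defined by Dergachev and Kirillov \cite{DK} in $\mathfrak{gl}_n$ and by Panyushev \cite{P} in general.

A simple Lie algebra of rank $n$ has $4^n$ standard seaweeds $\q(S,T)$, one for each ordered pair of sets of simple roots. The index of any one of them can be found from the Tauvel--Yu--Joseph formula \cite{TY,Jo} or, in the classical types, from a meander graph \cite{DK,PY1,PY2}. These rules do not tell how often a given index occurs. For $X\in\{\sA,\sB,\sC,\sD\}$, let $N^X(n,k)$ be the number of standard seaweeds of index $k$ in type $X_n$. The numbers $N^{\sA}(n,0)$, $n\ge0$, begin
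\[
1,\ 2,\ 6,\ 14,\ 34,\ 68,\ 150,\ 296,\ 586,\ 1140,\ \dots
\]
(sequence A230439 in the OEIS). In \cite[Section 5.3]{PY2}, Panyushev and Yakimova single out the asymptotic behaviour of Frobenius seaweeds as unknown. Counting problems of this kind have also been considered by Elashvili, Jibladze and Zagier, see \cite{Ji}.

Earlier results concern special regimes in type $\sA$. Duflo and Yu \cite{DY} count the Frobenius seaweeds with an almost maximal number of blocks, and Delecroix \cite{De} treats a fixed number of blocks. Seaweeds of almost maximal index are counted in \cite{Co}, and those with restricted block sizes in \cite{AGL,Lu}. Lu \cite{Lu} recently proved a central limit theorem for the index. It does not see the Frobenius seaweeds, which are exponentially rare. The Frobenius parabolics in $\mathfrak{sl}_n$ correspond to the cyclic permutations avoiding $132$ and $213$, the case left open by B\'ona and Cory \cite{BC}. Huang \cite{H} bounded their number by $n^22^{n/2}$ and asked for the true growth rate. A lower bound for it is given by Laudone \cite{La}.

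In this paper, we determine the asymptotics of $N^X(n,k)$ for all $k$ and all classical types, see Theorem~\ref{main}. For the Frobenius seaweeds the answer is
\[
N^X(n,0)=c_X\lambda^n+O(\vartheta^n),\qquad c_X>0,\quad \vartheta<\lambda ,
\]
where $\lambda$ does not depend on $X$. In general,
\[
N^X(n,k)\sim g_X(k/n)\binom nk e^{n\psi(k/n)}\qquad\text{uniformly for } 0\le k\le n,
\]
where $\psi$ and $g_X$ are real-analytic on $[0,1]$. The constant $1/\lambda$ is the root of an explicit power series equation, from which it can be computed to any precision. We do not obtain a closed form for it. Published tables suggest that $\lambda\approx1.749$.

Our starting point is that the index is additive across any edge of the Dynkin diagram that lies neither in $S$ nor in $T$. Besides the familiar splitting into direct sums, used in \cite{Lu}, this gives a second splitting, which applies to Frobenius seaweeds too. The main task is to show that, whatever weight is put on the index, the seaweeds that cannot be split are exponentially negligible. One step of this argument is a local modification in the spirit of Kesten's pattern theorem \cite{K}. The final passage from generating functions to coefficients follows the standard method of \cite{Be} and \cite[Chapters VIII, IX]{FS}.

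The article is organised as follows. In Section~\ref{gen}, we encode seaweeds by words and recall the index formulae. Section~\ref{atoms} introduces the factorisation into atoms and the constant $\lambda$. The main theorem is stated and proved in Section~\ref{distr}. Section~\ref{appl} deals with parabolics, cyclic permutations, and the local limit theorem.

All Lie algebras are complex, and $\varphi=(1+\sqrt5)/2$.

\section{Generalities on seaweeds, words, and meander graphs}\label{gen}

Number the simple roots $\alpha_1,\dots,\alpha_n$ as in Bourbaki. The seaweed $\q(S,T)$ is the intersection of the standard parabolic attached to $S$ and the opposite parabolic attached to $T$. We encode it by the word $w=w_1\dots w_n$, where
\[
w_i=0,\ \dn,\ \up,\ \ast\qquad\text{if $\alpha_i$ lies in}\quad S\cap T,\quad T\setminus S,\quad S\setminus T,\quad\text{neither set},
\]
respectively. The letters $\up,\dn$ are {\it arrows}, and a factor $\up\dn$ or $\dn\up$ is a {\it junction}. Write $|w|=n$, and let $\iota_X(w)$ be the index of the seaweed in type $X_n$. For the empty word, $\iota_\sA=0$.

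\subsection{The Tauvel--Yu--Joseph formula}
Let $E_S$ be the span of Kostant's cascade of $S$. By \cite[Conj.\,4.7]{TY} and \cite[Section 8]{Jo},
\begin{equation}\label{TYJ}
\iota_X(w)=n+\dim E_S+\dim E_T-2\dim(E_S+E_T).
\end{equation}
Thus $0\le\iota_X(w)\le n$. Replacing $E_S$ or $E_T$ with a hyperplane in it changes the right-hand side by $\pm1$.

The space $E_S$ is the direct sum of the spaces $E_{S'}\subset\operatorname{span}S'$, where $S'$ runs over the connected components of $S$. In the usual coordinates $e_i$, a Levi factor $\mathfrak{gl}_a$ on the coordinates $p+1,\dots,p+a$ contributes the span of the vectors $e_{p+i}-e_{p+a+1-i}$. A factor $\mathfrak{sp}_{2m}$ or $\mathfrak{so}_{2m+1}$ contributes the span of the last $m$ coordinates. A factor $\mathfrak{so}_{2m}$ contributes this span or a hyperplane in it. In particular, $\iota_\sB=\iota_\sC$, so from now on $X\in\{\sA,\sC,\sD\}$.

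\begin{lm}\label{glue}
{\sf (i)} Let $x,y$ be words, with $|y|\ge4$ if $X\ne\sA$. Then
\[
\iota_X(x{\ast}y)=\iota_\sA(x)+1+\iota_X(y).
\]
If the last letter of $x$ and the first letter of $y$ form a junction, then
\[
\iota_X(xy)=\iota_\sA(x)+\iota_X(y).
\]

{\sf (ii)} One has $\iota_\sC(w\ast)=\iota_\sA(w)+1$.

{\sf (iii)} If $|w|\ge4$, there is a word $w'$, differing from $w$ at most in the last two letters, with $|\iota_\sD(w)-\iota_\sC(w')|\le4$.
\end{lm}
\begin{proof}
In (i), no component of $S$ or of $T$ meets both the nodes of $x$ and those of $y$. Hence $E_S$ and $E_T$ split along the spans of these two groups of simple roots, and \eqref{TYJ} applies. A letter $\ast$ contributes only to $n$, which also gives (ii).

For (iii), replace $\alpha_n$ with $\alpha_{n-1}$ in $S$ if $\alpha_n\in S$ and $\alpha_{n-1}\notin S$. Otherwise keep $S$. Regard the result $S'$ as a set of simple roots of $\sC_n$. Then $E_S$ is either $E_{S'}$, or a hyperplane in it, or its image under $e_n\mapsto-e_n$. In each case $E_S\cap E_{S'}$ has codimension at most one in both spaces. Do the same with $T$.
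\end{proof}

\subsection{Meander graphs}
A position $i$ is an {\it upper cut\/} of $w$ if $w_i\in\{\up,\ast\}$, and a {\it lower cut\/} if $w_i\in\{\dn,\ast\}$.

The graph $\Gamma^\sA(w)$ has vertices $1,\dots,n+1$, and position $i$ is the gap after vertex $i$. The upper cuts divide the vertices into {\it upper blocks}. Vertices that are symmetric about the centre of an upper block containing them are joined by an upper arc. Lower blocks and arcs are defined likewise. Each vertex has an upper and a lower {\it port}. A port is either an end of an arc or {\it dead}, and the dead ports are the centres of the odd blocks. Every component is a cycle or a segment, possibly a single vertex. By \cite{DK},
\begin{equation}\label{indA}
\iota_\sA(w)+1=2\,\#\{\text{cycles}\}+\#\{\text{segments}\}.
\end{equation}
We also write this graph as $(\underline a\,|\,\underline b)$, listing the sizes of the lower and upper blocks.

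In type $\sC$, we use the left half $\Gamma(w)$ of the symmetric meander graph of \cite{PY1}. Its vertices are $1,\dots,n$, and every block ends at a cut. The vertices after the last cut on a given side lie in no block on that side, and their ports on that side are called {\it open}. (If a side has no cuts, all its ports are open.) Let $c(w)$ be the number of cycles of $\Gamma(w)$. Let $p_j(w)$ be the number of segments with exactly $j$ open ends. Then \cite[Theorem 3.2]{PY1} reads
\begin{equation}\label{indC}
\iota_\sC(w)=2c(w)+p_0(w)+p_2(w).
\end{equation}

In either graph, an arrow at position $i$ {\it closes\/} the block on its side whose last vertex is $i$. The arrow is {\it odd\/} if this block has odd size.

\section{Atoms and the growth constant}\label{atoms}

\subsection{Factorisation of words}
In type $\sA$, the {\it body\/} of a word is the word itself. In types $\sC$ and $\sD$, we consider only words of length at least $4$, and the body is obtained by deleting the last four letters.

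\begin{df}
An {\it atom\/} is a word, possibly empty, without letters $\ast$ and without junctions.
\end{df}

We sum the weights $z^{|w|}t^{\iota_X(w)}$ over the following sets of words:
\begin{center}
\begin{tabular}{ll}
$W^X(z,t)$: & all words;\\
$J^X(z,t)$: & the words whose body contains no $\ast$;\\
$A_0^X(z,t)$: & the words whose body is an atom;\\
$A_1^X(z,t)$: & the words whose body is an atom beginning with $\dn$.
\end{tabular}
\end{center}
The superscript is omitted if $X=\sA$. Let $A_2(z,t)$ be the type-$\sA$ sum over the atoms that begin with $\dn$ and end with an arrow, including the atom $\dn$.

The index is unchanged if the two arrows are interchanged, and $\iota_\sA$ is unchanged if the word is reversed. Split the body first at its letters $\ast$ and then in the middle of all junctions. Lemma~\ref{glue}(i) gives
\begin{equation}\label{renew}
W^X=\frac{J^X}{1-ztJ},\qquad J^X=A_0^X+\frac{2A_1A_1^X}{1-A_2}.
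\end{equation}

\begin{rmk}\label{compare}
Let $z,t>0$. By Lemma~\ref{glue}(ii),(iii), if $J^\sC(z,t)$ converges, then so does $J^X(z,t)$ for every $X$. The same holds for $A_0^X$. So convergence has to be checked in type $\sC$ only.
\end{rmk}

\subsection{The constant $\lambda$}
Set $I(z)=A_2(z,0)$. This series counts the Frobenius atoms that begin with $\dn$ and end with an arrow.

\begin{lm}\label{root}
The series $I$ converges for $|z|<1/\varphi$. The equation $I(\rho)=1$ has a unique positive solution, and $1/2<\rho<0.617<1/\varphi$.
\end{lm}
\begin{proof}
The graph of an atom counted by $I$ is one segment, so it has exactly two odd blocks. These are the singletons at its two ends. Hence the letters $\dn$ stand at odd positions and the letters $\up$ at even positions. The atom is therefore determined by the positions of its arrows, and no two of these are adjacent. Since $\dn0\dn$ is not Frobenius, we have coefficientwise
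\begin{equation}\label{fib}
I(z)\le\frac{z(1-z)}{1-z-z^2}-z^3.
\end{equation}
This proves convergence and shows that $I(1/2)<1$.

Each of the following graphs is a single segment. We list its vertices in order.
\[
\begin{array}{ll@{\qquad}ll}
(1,1\,|\,2)&1\,2 &(1,8\,|\,8,1)&1\,8\,3\,6\,5\,4\,7\,2\,9\\
(1,4\,|\,4,1)&1\,4\,3\,2\,5 &(1,4,4\,|\,8,1)&1\,8\,7\,2\,5\,4\,3\,6\,9\\
(1,6\,|\,6,1)&1\,6\,3\,4\,5\,2\,7 &(1,2,6\,|\,6,2,1)&1\,6\,7\,8\,5\,2\,3\,4\,9\\
(1,2,4\,|\,6,1)&1\,6\,5\,2\,3\,4\,7
\end{array}
\]
A half-turn gives two more, $(1,6\,|\,4,2,1)$ and $(1,8\,|\,4,4,1)$. All nine are counted by $I$. Thus $I(z)\ge z+z^4+3z^6+4z^8$, and this exceeds $1.01$ at $z=0.617$.
\end{proof}

\begin{df}\label{lambda}
The {\it growth constant\/} is $\lambda=1/\rho$. By Lemma~\ref{root}, $\varphi<\lambda<2$.
\end{df}

\begin{ex}
One has $A_0(z,0)=1+2z+4z^2+8z^3+\cdots$ and $A_1(z,0)=z+z^2+\cdots$. Then \eqref{renew} gives $W(z,0)=1+2z+6z^2+14z^3+\cdots$, in agreement with the numbers quoted in the Introduction.
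\end{ex}

\subsection{Even atoms}
An atom $x$ is {\it even\/} if any two equal arrows in it are at even distance. A block of $\Gamma^\sA(x)$ is {\it inner\/} if it is bounded by cuts at both ends. Let $c^\circ(x)$ be the number of cycles made of arcs of inner blocks. These cycles persist in the graph of any word having $x$ as a factor, and disjoint factors give distinct cycles.

\begin{lm}\label{even}
For each $z\in(0,1/\varphi)$, there is $v\in(0,1)$ such that
\[
G(z,v):=\sum_{x\ \text{\rm an even atom}}z^{|x|}v^{c^\circ(x)}<\infty .
\]
\end{lm}
\begin{proof}
An even atom has no two adjacent arrows. If it has arrows at positions of both parities, it is determined by these positions and its first arrow. There are $O(\varphi^m)$ such atoms of length $m$, so their contribution is finite.

Any other non-empty even atom has the form
\[
x=0^i\,y_1\,0\,y_2\,0\cdots0\,y_m\,0^j,\qquad i,j\in\{0,1\},
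\]
where $y=y_1\dots y_m$ contains no $\ast$. If $y$ is not an atom, split it at its first and last junctions: $y=y'\,\bar y\,y''$. Here $y',y''$ are atoms and $\bar y$ may be empty. We claim that
\begin{equation}\label{double}
c^\circ(x)\ge\iota_\sA(\bar y)-1 .
\end{equation}
We may assume that $\bar y$ is not empty. Apart from the two singletons at its ends, all blocks of $\Gamma^\sA(\bar y)$ are inner blocks of $\Gamma^\sA(y)$. Passing from $y$ to $x$ doubles these blocks. Each vertex becomes two vertices, each arc becomes two parallel arcs, and each dead port becomes an arc joining the two copies of its vertex. Thus a cycle of $\Gamma^\sA(\bar y)$ gives two cycles counted by $c^\circ(x)$, and a segment avoiding the first and last vertices gives one. At most two segments are left out, so \eqref{double} follows from \eqref{indA}.

Summing over $y',\bar y,y''$ as in \eqref{renew}, we see that the atoms of the second kind contribute at most
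\[
\frac4z\left(A_0(z^2,1)+\frac{2v^{-1}A_1(z^2,1)^2}{1-A_2(z^2,v)}\right),
\]
provided that $A_2(z^2,v)<1$. The number of all atoms of length $m$ is $O((1+\sqrt2)^m)$, and $z^2<\varphi^{-2}<\sqrt2-1$. Hence all $A_i(z^2,1)$ are finite. Finally, $A_2(z^2,v)\le I(z^2)+vA_2(z^2,1)$. This is less than $1$ for small $v$, because $z^2<1/2<\rho$.
\end{proof}

\section{The distribution of the index}\label{distr}

Here is the main result of the paper.

\begin{thm}\label{main}
Let $\lambda$ be as in Definition~\ref{lambda}. There are constants $\gamma>0$ and $0<\vartheta<\lambda$, and a real-analytic function $\psi$ on $[0,1]$, such that the following holds for each $X\in\{\sA,\sB,\sC,\sD\}$.

{\sf (i)} There is $c_X>0$ such that $N^X(n,0)=c_X\lambda^n+O(\vartheta^n)$. For every fixed $k$,
\[
N^X(n,k)=R^X_k(n)\,\lambda^n+O(\vartheta^n),
\]
where $R^X_k$ is a polynomial with leading term $c_X(\gamma n)^k/k!$.

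{\sf (ii)} There is a positive real-analytic function $g_X$ on $[0,1]$ such that
\[
N^X(n,k)=(1+o(1))\,g_X(k/n)\binom nk e^{n\psi(k/n)}
\]
as $n\to\infty$, uniformly for $0\le k\le n$. Moreover, $\psi(0)=\log\lambda$ and $\psi(1)=\log2$.
\end{thm}

The functions $\psi$ and $g_X$ are given by \eqref{psi} below. For the proof, we show that the first singularity of $W^X(\cdot,t)$ is a simple pole when $t$ is near $0$, when $t$ is positive, and when $t$ is near $\infty$. These three cases rest on Propositions~\ref{small} and~\ref{gap} and Lemma~\ref{large}, respectively.

\subsection{Odd blocks in type $\sC$}
In type $\sA$, a seaweed of small index has few odd blocks. This fails in type $\sC$, because \eqref{indC} ignores the segments with one open end. The next lemma confines the failure to a bounded number of intervals.

\begin{lm}\label{exposed}
For each $\eps>0$, there is $K$ with the following property. For any word $w$ of length $n$, some blocks of $\Gamma(w)$ can be declared \emph{exposed} in such a way that

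{\sf (i)} the exposed blocks form at most $K$ strings, each consisting of consecutive blocks on one side;

{\sf (ii)} if $d(w)$ is the number of blocks that are either odd and not exposed, or exposed and of size at least $2$, then
\[
2\iota_\sC(w)\ge4c(w)+d(w)-\eps n-K .
\]
\end{lm}
\begin{proof}
Enter the graph through an open port and walk along the segment. Call the port through which the walk leaves its $j$-th vertex a {\it $j$-port}. (At the last vertex this port is dead or open.) If an arc joins two $j$-ports, then it is the middle arc of a segment with two open ends.

An {\it interval\/} is a set of consecutive ports on one side. Put $L=\lceil1/\eps\rceil$. We construct families $\mathcal I_1,\dots,\mathcal I_L$, where $\mathcal I_j$ consists of intervals of $j$-ports. The $1$-ports form at most two intervals, and these make up $\mathcal I_1$. Each $\Delta\in\mathcal I_j$, $j\le L$, is processed as follows.
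\begin{itemize}
\item Declare exposed every block whose ports all lie in $\Delta$. Remove from $\Delta$ the ports of these blocks and all open ports. At most two intervals remain, each inside one block.
\item Remove the dead ports from these intervals. There are at most two such ports, and we call them {\it exceptional}. At most four intervals remain.
\item Move each remaining interval along its arcs and pass to the opposite ports. If $j<L$, put the resulting intervals of $(j+1)$-ports into $\mathcal I_{j+1}$.
\end{itemize}
Fewer than $4^L$ intervals are processed, so (i) holds with $K=2\cdot4^L$. There are at most $K$ exceptional ports.

An exposed block of size at least $2$ contains an arc joining two $j$-ports for some $j$. Hence there are at most $p_2(w)$ such blocks.

Now take a segment with exactly one open end and with $\ell\le L$ vertices. For $j<\ell$, its $j$-port is neither dead, nor open, nor joined to another $j$-port. So this port is not removed at stage $j$. By induction, the dead end of the segment lies in an interval of $\mathcal I_\ell$. It is therefore exceptional or belongs to an exposed block. At most $\eps n$ segments have more than $L$ vertices. Consequently, at most $2p_0(w)+\eps n+K$ odd blocks are not exposed. Now (ii) follows from \eqref{indC}.
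\end{proof}

\subsection{Atoms of small index}

\begin{prop}\label{small}
For each $z\in(0,1/\varphi)$, there is $t>0$ such that $A_0^X(z,t)<\infty$ for all $X$.
\end{prop}
\begin{proof}
By Remark~\ref{compare}, we may take $X=\sC$. Fix $z_1\in(z,1/\varphi)$. By Lemma~\ref{even}, $G=G(z_1,v)$ is finite for some $v\in(0,1)$. Choose $\eta,t,\eps\in(0,1)$, in this order, so that
\[
\frac{2\eta Gz_1}{1-z_1}<1,\qquad t\le\min(\eta^2,\sqrt v),\qquad zt^{-\eps/2}\le z_1 .
\]
Apply Lemma~\ref{exposed} with this $\eps$.

Suppose that $|w|=n$ and the body of $w$ is an atom. Write the body as $x_0y_1x_1\cdots y_mx_m$, where the $y_i$ are the maximal factors consisting of odd arrows. Each $y_i$ is a power of $\up$ or of $\dn$, and each $x_i$ is an even atom.

We claim that $m\le d(w)+K$. Let $B$ be the block closed by the first letter of $y_i$. It is odd, so it is counted by $d(w)$ unless it is an exposed singleton. In the latter case, either $B$ begins a string of exposed blocks, or the previous letter closes an exposed block $B'$ on the same side. By the maximality of $y_i$, the block $B'$ is even, so it is counted by $d(w)$. Different $i$ give different blocks, which proves the claim.

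Since $c(w)\ge\sum_ic^\circ(x_i)$, Lemma~\ref{exposed} gives
\[
z^nt^{\iota_\sC(w)}\le z^n\,t^{-(\eps n+K)/2}\,\eta^{d(w)}v^{c(w)}\le \mathrm{const}\cdot z_1^n\,\eta^m\prod_{i=0}^mv^{c^\circ(x_i)} .
\]
Therefore
\[
A_0^\sC(z,t)\le\mathrm{const}\cdot\sum_{m\ge0}G^{m+1}\Bigl(\frac{2\eta z_1}{1-z_1}\Bigr)^m<\infty.\qedhere
\]
\end{proof}

\subsection{Words without the letter $\ast$}
Put $Z^X_n(t)=\sum_kN^X(n,k)t^k$. For $t>0$, let $r(t)$ be the radius of convergence of $W^\sC(z,t)=\sum_{n\ge4}Z^\sC_n(t)z^n$. It is positive because $0\le\iota_\sC\le n$.

\begin{prop}\label{gap}
For every $t>0$ and every $X$, the radius of convergence of $J^X(\cdot,t)$ is strictly greater than $r(t)$. Moreover, $r(t)\,t\,J(r(t),t)=1$.
\end{prop}
\begin{proof}
Set $\mu=2t$ if $t>1$, and $\mu=\max(\varphi,1+t^{1/4})$ if $t\le1$. In a body without $\ast$, call an arrow a {\it switch\/} if the preceding arrow has the opposite direction. We treat words with few and with many switches separately.

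\smallskip
{\bf Step 1.} {\it One has $r(t)<1/\mu$.}

By \eqref{renew} and monotone convergence, it is enough to show that $1<ztJ(z,t)\le\infty$ at $z=1/\mu$.

If $t>1$, the words $0^j$ and $\dn$ give $J\ge z+1/(1-zt)>2$, while $zt=1/2$. If $\mu=\varphi$, then $J=\infty$ by \eqref{renew} and Lemma~\ref{root}. It remains to consider $\mu=1+u$, where $u=t^{1/4}>1/\varphi$. The words $\dn0^j$ are Frobenius in type $\sA$, since $(1,j+1\,|\,j+2)$ is a segment. Hence $A_1\ge z/(1-z)$. Also $A_2\ge z$. By \eqref{renew},
\[
ztJ\ge\frac{2tz^3}{(1-z)^3}=2u>1 .
\]

Fix $\mu'$ with $\mu<\mu'<1/r(t)$.

\smallskip
{\bf Step 2.} {\it There is $\eps>0$ for which the sum of $t^{\iota_\sC(w)}$, over the words of length $n$ whose body has no $\ast$ and at most $\eps n$ switches, is $O(\mu'^n)$.}

A body is determined by the positions of its arrows, its first arrow, and the positions of its switches. For $t>1$, the sum is thus $O\bigl((2t)^n\sum_{j\le\eps n}\binom nj\bigr)$, and a small $\eps$ will do.

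Let $t\le1$. Put $u=\mu-1\in[1/\varphi,1]$ and $s=u^2$, so that $t\le s^2\le1$. Fix $z\in(1/\mu',1/\mu)$ and set
\[
f_1=\frac{sz+z^2}{1-z^2},\qquad f_2=z+\frac{sz^2}{1-z}.
\]
Both expressions increase with $z$. At $z=1/(1+u)$, the second equals $1$, and the first equals $(1+u^2+u^3)/(u^2+2u)$. The latter is at most $1$, because $(u-1)(u^2+u-1)\le0$. So $f=\max(f_1,f_2)<1$. Choose $\eta\in(0,1)$ with $4\eta z<(1-z)(1-f)$.

Apply Lemma~\ref{exposed} with a small $\eps$, to be fixed shortly. The {\it status\/} of an arrow records whether the block it closes is exposed. Mark an arrow of the body if it is the first one, or a switch, or differs in status from the preceding arrow. There are at most $\eps n+2K+1$ marks. An unmarked arrow has the direction and status of the preceding arrow, and the distance between the two is the size of the block it closes.

Give a marked body the following weight: a factor $z$ for each letter, $\eta$ for each mark, and $s$ for each unmarked arrow whose block is counted by $d(w)$. Attach each run of zeros to the arrow after it, if there is one. Summed over all choices, a marked arrow then contributes at most $4\eta z/(1-z)$. An unmarked one contributes $f_1$ if its block is not exposed, and $f_2$ if it is. So the total weight of all marked bodies is at most
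\[
\frac1{1-z}\sum_{m\ge0}\Bigl(\frac{4\eta z}{(1-z)(1-f)}\Bigr)^m<\infty .
\]
The body of $w$ has weight at least $z^{n-4}\eta^{\eps n+2K+1}s^{d(w)}$, and $t^{\iota_\sC(w)}\le s^{d(w)-\eps n-K}$. Hence the sum in question is $O\bigl(z^{-n}(s\eta)^{-\eps n}\bigr)$. Since $z,s,\eta$ do not depend on $\eps$, this is $O(\mu'^n)$ for small $\eps$.

\smallskip
{\bf Step 3.} {\it Let $\Omega_n$ be the set of words of length $n$ whose body has no $\ast$ and more than $\eps n$ switches. Then, for some $\beta>0$,}
\begin{equation}\label{many}
\sum_{w\in\Omega_n}t^{\iota_\sC(w)}\le(1+\beta)^{2-\eps n/2}\,Z_n^\sC(t).
\end{equation}

Let $i_1<\dots<i_m$ be the positions of the switches of $w\in\Omega_n$. Their directions alternate. Put $M=4/\eps$, and call $i_j$ {\it good\/} if $1<j<m$ and $i_{j+1}-i_{j-1}\le M$. These differences add up to at most $2n$, so there are at least $\eps n/2-2$ good switches.

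For a set $Y$ of good switches, let $w_Y$ be obtained by replacing the letters in $Y$ with $\ast$. Each replacement splits one block of size at most $M$ into two. This removes at most $M/2$ roots from a cascade and adds at most $M/2$. By \eqref{TYJ}, $|\iota_\sC(w_Y)-\iota_\sC(w)|\le M|Y|$. The word $w_Y$ determines $Y$, and it determines $w$ up to $2^{|Y|}$ choices. With $\beta=\frac12\min(t,1/t)^M$, we get
\[
\sum_{w\in\Omega_n}t^{\iota_\sC(w)}\sum_Y\beta^{|Y|}\le\sum_{w,Y}2^{-|Y|}t^{\iota_\sC(w_Y)}\le Z^\sC_n(t),
\]
which implies \eqref{many}.

\smallskip
By Steps 2 and 3, the radius of convergence of $J^\sC(\cdot,t)$ is at least
\[
\min\bigl(1/\mu',\ (1+\beta)^{\eps/2}r(t)\bigr)>r(t).
\]
By Remark~\ref{compare}, the same is true for all $X$. So both $J^\sC$ and $J$ converge beyond $r(t)$. The first identity in \eqref{renew} now forces $ztJ=1$ at $z=r(t)$.
\end{proof}

\subsection{Words of large index}

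\begin{lm}\label{large}
If $|w|=n$, then at most $4(n-\iota_\sC(w))$ of the letters $w_1,\dots,w_{n-1}$ are arrows.
\end{lm}
\begin{proof}
Call a vertex {\it tight\/} if both its ports are open, or if it lies in an upper and a lower block with the same centre. A component of $\Gamma(w)$ with $\ell$ vertices contributes at most $\ell$ to \eqref{indC}. If it contributes $\ell$, then it is a $2$-cycle or a single vertex, and its vertices are tight. Otherwise it contributes at most $\ell/2$. Thus at most $2(n-\iota_\sC(w))$ vertices are not tight. If $w_i$ is an arrow and $i<n$, then the vertices $i$ and $i+1$ are separated on exactly one side, so they cannot both be tight.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Fix $X$ and write $Z_n=Z_n^X$. We use the following consequence of the residue theorem. Let $U,V$ be holomorphic near $\{|z|\le r\}\times\{t_0\}$. Suppose that $V(\cdot,t_0)$ has exactly one zero $z_0$ in this disc, that this zero is simple, that $0<|z_0|<r$, and that $U(z_0,t_0)\ne0$. Then
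\begin{equation}\label{pole}
[z^n]\,\frac UV=h(t)\Lambda(t)^n+O(r^{-n})
\end{equation}
uniformly for complex $t$ near $t_0$. Here $h$ and $\Lambda$ are holomorphic and non-zero, and $1/\Lambda(t)$ is the zero of $V(\cdot,t)$ near $z_0$. If $V(\cdot,t_0)$ has no zero in the disc, the coefficient is $O(r^{-n})$.

\smallskip
{\bf (a) Positive $t_0$.} Take $U=J^X$ and $V=1-ztJ$. By Proposition~\ref{gap} and the bound $\iota_X\le n$, these are holomorphic near $\{|z|\le r(t_0),\,|t|\le t_0\}$. The series $ztJ=\sum m_{ij}z^it^j$ has non-negative coefficients, and $m_{11},m_{21}>0$. So the only zero of $V$ with $|z|\le r(t_0)$ and $|t|=t_0$ is $(r(t_0),t_0)$, and it is simple in $z$. Hence $Z_n(t)$ has the form \eqref{pole} near $t_0$, with $\Lambda(t_0)=1/r(t_0)$ and $h(t_0)>0$. Near any other point of the circle $|t|=t_0$, the ratio $Z_n(t)/\Lambda(|t|)^n$ is uniformly exponentially small.

\smallskip
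{\bf (b) The point $t_0=0$.} By \eqref{renew}, $W^X=U/V$ with
\[
U=A_0^X(1-A_2)+2A_1A_1^X,\qquad V=(1-ztA_0)(1-A_2)-2ztA_1^2 .
\]
Since $\rho<1/\varphi$, Proposition~\ref{small} shows that $U$ and $V$ are holomorphic near $\{|z|\le\rho\}\times\{0\}$. We have $V(z,0)=1-I(z)$. As $I$ contains the monomial $z$, the only zero in $|z|\le\rho$ is the simple zero $\rho$. Next, $U(\rho,0)=2A_1(\rho,0)A_1^X(\rho,0)>0$. Indeed, $\dn$ is Frobenius in type $\sA$, and $\dn^6$ is Frobenius in types $\sC$ and $\sD$ by \eqref{TYJ}. Both partial derivatives of $V$ at $(\rho,0)$ are negative. So \eqref{pole} holds near $0$ with some $r>\rho$, and
\[
\Lambda(0)=\lambda,\qquad\gamma:=\Lambda'(0)/\lambda>0,\qquad c_X:=h(0)>0 .
\]
The functions $h,\Lambda$ continue those in (a), because both pairs describe the asymptotics of $Z_n(t)$ for small $t>0$. The function $\Lambda$ does not depend on $X$, because $V$ does not.

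Extract the coefficient of $t^k$ in \eqref{pole} by Cauchy's formula on a small circle. Since $h(t)\Lambda(t)^n=\lambda^nh(t)\exp\bigl(n(\gamma t+\cdots)\bigr)$, this proves part (i) with $\vartheta=1/r$.

\smallskip
{\bf (c) The point $t_0=\infty$.} Put $\tau=1/t$ and $y=zt$, so that a word has weight $y^{|w|}\tau^{|w|-\iota_X(w)}$. By Lemma~\ref{large} and Remark~\ref{compare}, the series $J^X$ converge if $|y|(1+2|\tau|^{1/4})<1$. Lemma~\ref{large}, applied to $w\ast$, also shows that $J=1/(1-y)$ at $\tau=0$. So at $\tau=0$, the denominator $1-yJ$ has the single simple zero $y=1/2$. There $J^X>0$ because of the words $0^n$, and $\partial_\tau J>0$ because of the word $\dn$. Hence $\tau^nZ_n(1/\tau)$ has the form \eqref{pole} near $\tau=0$. The corresponding functions are
\[
\tilde h(\tau)=h(1/\tau),\qquad\tilde\Lambda(\tau)=\tau\Lambda(1/\tau),
\]
and they satisfy $\tilde h(0)>0$, $\tilde\Lambda(0)=2$, and $\tilde\Lambda'(0)>0$.

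\smallskip
{\bf (d) The functions $\psi$ and $g_X$.} Put $a(t)=t\Lambda'(t)/\Lambda(t)$ and $b(t)=ta'(t)$. Differentiating the identity $\sum m_{ij}\Lambda^{-i}t^j=1$ twice with respect to $\log t$ gives
\[
b\sum i\,m_{ij}\Lambda^{-i}t^j=\sum(j-ia)^2m_{ij}\Lambda^{-i}t^j .
\]
Since $m_{11},m_{21}>0$, it follows that $b(t)>0$ for $t>0$. By (b) and (c), $a$ has a simple zero at $t=0$, and $1-a$ has a simple zero at $\tau=0$. So $a$ is an analytic diffeomorphism of $[0,\infty]$ onto $[0,1]$. For $\xi=a(t)$, set
\begin{equation}\label{psi}
\psi(\xi)=\log\bigl((1-\xi)\Lambda(t)\bigr)+\xi\log\frac{\xi}{(1-\xi)t},\qquad
g_X(\xi)=h(t)\sqrt{\frac{\xi(1-\xi)}{b(t)}} .
\end{equation}
The expressions under the logarithms and the root extend to positive analytic functions on $[0,1]$. Hence $\psi$ and $g_X$ are analytic there, and $g_X>0$. Also,
\begin{equation}\label{ends}
\psi(\xi)=\log\lambda+\xi\log\gamma+O(\xi^2),\qquad g_X(0)=c_X,\qquad\psi(1)=\log2 .
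\end{equation}

\smallskip
{\bf (e) The coefficients.} It suffices to prove the formula in (ii) along a subsequence of any given sequence of pairs $(n,k)$ with $n\to\infty$. The right-hand sides in \eqref{psi} are invariant under $(t,\xi,\Lambda,h)\mapsto(\tau,1-\xi,\tilde\Lambda,\tilde h)$, and (c) provides at $\infty$ everything that (b) provides at $0$. So we may assume that $k\le n/2$, and that $k$ is either constant or tends to infinity. For constant $k$, the formula follows from (i) and \eqref{ends}.

Let $k\to\infty$, and define $t$ by $a(t)=k/n$. Then $t$ stays in a bounded interval $(0,t_1]$, on which $b(t)\asymp t\asymp k/n$. In particular, $nb(t)\to\infty$. For small real $\theta$, uniformly in $t\in(0,t_1]$,
\begin{equation}\label{taylor}
\log\Lambda(te^{i\theta})=\log\Lambda(t)+ia(t)\theta-\tfrac12b(t)\theta^2+O(b(t)|\theta|^3).
\end{equation}
We claim that there are constants $C,\delta>0$ such that
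\begin{equation}\label{dom}
|Z_n(te^{i\theta})|\le C\Lambda(t)^ne^{-\delta nb(t)\theta^2}\qquad(0<t\le t_1,\ |\theta|\le\pi).
\end{equation}
For small $t$, the estimate in (b) holds on the whole circle. Write $\log\Lambda(t)=\sum\ell_jt^j$, where the $\ell_j$ are real and $\ell_1=\gamma$. Since $1-\cos j\theta\le j^2(1-\cos\theta)$, we get
\[
\log\Lambda(t)-\log|\Lambda(te^{i\theta})|\ge(\gamma t-O(t^2))(1-\cos\theta),
\]
and \eqref{dom} follows. For $t$ bounded away from $0$, it follows from \eqref{pole} and \eqref{taylor} if $\theta$ is small, and from the last statement of (a) and compactness otherwise.

Now substitute $\theta=\sigma/\sqrt{nb(t)}$ in
\[
N^X(n,k)=\frac1{2\pi t^k}\int_{-\pi}^{\pi}Z_n(te^{i\theta})e^{-ik\theta}\,d\theta .
\]
By \eqref{pole}, \eqref{taylor}, \eqref{dom}, and dominated convergence,
\begin{equation}\label{saddle}
N^X(n,k)\sim\frac{h(t)\Lambda(t)^n}{t^k\sqrt{2\pi nb(t)}} .
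\end{equation}
By Stirling's formula and \eqref{psi}, the right-hand side is asymptotic to $g_X(k/n)\binom nke^{n\psi(k/n)}$. This completes the proof. \qed

\section{Applications and further remarks}\label{appl}

\subsection{Frobenius parabolics and cyclic permutations}
Let $P_n$ be the number of standard Frobenius parabolics in $\mathfrak{sl}_n$. It counts the compositions $\underline a$ of $n$ for which $(\underline a\,|\,n)$ is a single segment.

The arcs on the two sides of this graph define two involutions. Their product is the reverse layered permutation with layers $\underline a$, and such permutations are exactly those avoiding $132$ and $213$, see \cite[Section 2.1]{H}. A segment of the graph gives one cycle of the product, and a cycle of the graph gives two. So $P_n$ is also the number of $n$-cycles avoiding $132$ and $213$.

A composition of $n$ is {\it balanced\/} if $n/2$ is one of its partial sums. Huang \cite[Section 5]{H} conjectured that, for even $n$, the proportion of balanced compositions among those counted by $P_n$ is bounded away from zero.

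\begin{thm}\label{parab}
There are constants $c_0,c_1>0$ and $\vartheta<\lambda$ such that
\[
P_{2m}=c_0\lambda^m+O(\vartheta^m),\qquad P_{2m+1}=c_1\lambda^m+O(\vartheta^m).
\]
Among the compositions counted by $P_{2m}$, the proportion of balanced ones tends to a limit in $(0,1)$.
\end{thm}
\begin{proof}
Let $\Sigma\subset\{1,\dots,n-1\}$ be the set of partial sums of $\underline a$. Fold it into a word $w$ of length $\lfloor(n-1)/2\rfloor$: position $i$ is an upper cut if $i\in\Sigma$, and a lower cut if $n-i\in\Sigma$. Let $\kappa$ record which of three cases occurs: $n$ is odd, $\underline a$ is balanced, or $n$ is even and $\underline a$ is not balanced. Compositions correspond bijectively to pairs $(w,\kappa)$. If $w$ contains $\ast$, then the graph $(\underline a\,|\,n)$ is disconnected.

Suppose that $w=xy$, with a junction between $x$ and $y$. Let $|x|=i$, and say that $x$ ends with $\up$. Then $i$ and $n-i-1$ lie in $\Sigma$. The graph $(\underline a\,|\,n)$ is the union of two subgraphs that share only the vertex $n-i$. The first has vertices $1,\dots,i$ and $n-i,\dots,n$, and it becomes $\Gamma^\sA(x)$ when its upper arcs are contracted. The second has vertices $i+1,\dots,n-i$, and it is the graph of $(y,\kappa)$. Hence $(w,\kappa)$ is Frobenius if and only if $\iota_\sA(x)=0$ and $(y,\kappa)$ is Frobenius.

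Fix $\kappa$. As in \eqref{renew}, the sum of $z^{|w|}$ over the Frobenius pairs $(w,\kappa)$ equals
\begin{equation}\label{Q}
Q_0(z)+\frac{2A_1(z,0)\,Q_1(z)}{1-I(z)} .
\end{equation}
Here $Q_0$ counts the Frobenius pairs in which $w$ is an atom, and $Q_1$ those in which $w$ is an atom beginning with $\dn$.

Consider a pair counted by $Q_0$. The blocks closed by the arrows of $w$ are distinct parts of $\underline a$, so at most two arrows are odd. Any cycle made of arcs of inner blocks of $w$ would lift to a cycle of $(\underline a\,|\,n)$. Thus the odd arrows divide $w$ into at most three even atoms, each with $c^\circ=0$. By Lemma~\ref{even}, $Q_0$ and $Q_1$ converge for $|z|<1/\varphi$. So does $A_1(z,0)$, by Proposition~\ref{small}.

The compositions $(2,1)$, $(2,1,1)$, and $(3,1)$ show that $Q_1\ne0$ for each $\kappa$. Hence, in a disc of radius greater than $\rho$, the only singularity of \eqref{Q} is a simple pole at $\rho$. Its coefficient of $z^m$ is therefore $c(\kappa)\lambda^m+O(\vartheta^m)$ with $c(\kappa)>0$. All assertions follow.
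\end{proof}

In particular, $P_n^{1/n}\to\sqrt\lambda$. This identifies the growth rate asked for in \cite{H} and shows that it is the same for even and odd $n$.

\subsection{The index of a random seaweed}
Since $Z_n^X(1)=4^n$, we have $\Lambda(1)=4$ and $h(1)=1$. Put $a=a(1)$ and $b=b(1)$. Expanding \eqref{saddle} at $t=1$ gives, for $k=an+O(\sqrt n)$,
\[
\frac{N^X(n,k)}{4^n}\sim\frac1{\sqrt{2\pi bn}}\exp\Bigl(-\frac{(k-an)^2}{2bn}\Bigr).
\]
This is a local form of Lu's central limit theorem \cite{Lu}. It holds with the same $a$ and $b$ in all classical types.

\subsection{Computing $\lambda$}
For $m\ge8$, let $I_m$ be the truncation of $I$ in degree $m$, and let $\rho_m$ be the positive root of $I_m=1$. The proof of Lemma~\ref{root} shows that $\rho\le\rho_m<0.617$. We have $I_m'\ge1$ on the positive axis, and by \eqref{fib} the coefficient of $z^j$ in $I$ is at most $\varphi^j$. Hence
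\[
0\le\rho_m-\rho\le I(\rho)-I_m(\rho)\le\frac{(\varphi\rho_m)^{m+1}}{1-\varphi\rho_m}.
\]
So enumerating the atoms of length at most $m$ determines $\lambda$ with an explicit, exponentially small error. The value $\lambda\approx1.749$ mentioned in the Introduction is only a numerical indication. It comes from Theorem~\ref{parab} and the table in \cite{H}, where $P_{75}/P_{73}=1.7491\ldots$

\end{document}
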